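\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{subsec}[equation]{}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\hf}{\tfrac12}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\scl}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\rC}{\mathrm C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

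\begin{document}

\title[Lie $G$-tori of symplectic type]{A Short Proof of the Classification of
Lie $G$-Tori of Symplectic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benkart and Yoshii that classifies the
centerless Lie $G$-tori of type $\rC_r$, $r\ge 2$. The main case is $r=2$. There,
one noncommuting pair of symmetric coordinates makes the unit element a cyclic
vector for two commuting algebras of operators, and associativity follows. If no
such pair exists, the coordinate algebra is a Clifford $G$-torus. The proof uses
only the axioms and classical facts about finite-dimensional Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}

Much of the structure of an extended affine Lie algebra \cite{AABGP} is carried
by its core. Modulo its center, the core is a Lie torus, and all centerless Lie
tori arise in this way \cite{Y3}. A Lie torus has two compatible gradings, one by
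a finite root system and one by $\mathbb Z^n$. Yoshii \cite{Y2,Y3} allowed an
arbitrary abelian group $G$ in place of $\mathbb Z^n$ and called the resulting
algebras Lie $G$-tori.

The complex Lie tori of type $\rC_r$ were determined by Allison and Gao
\cite{AG}, and the Lie $G$-tori of that type, in characteristic zero, by Benkart
and Yoshii \cite{BY}. The centerless ones are symplectic Lie algebras
$\fsp_{2r}(\fa)$, where $\fa=A\oplus B$ is an algebra with involution having
symmetric part $A$ and skew part $B$. The difficulty lies in rank 2, where the
Lie bracket does not see the commutator of two elements of $B$. In \cite{BY}, the
missing commutator is built from inner derivations, and the associative law is
then checked case by case from fourteen identities of Seligman \cite{Se}. Faulkner
\cite{F} approaches the rank 2 problem through his work on type $\mathrm{BC}_2$.
Neher and Toc\'on \cite{NT} solve it, in greater generality than we consider here,
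by classifying graded-simple Jordan triple systems covered by a triangle and
applying the Tits--Kantor--Koecher construction. Their method extends that of
McCrimmon and Neher \cite{MN}, which goes back to Osborn's capacity two theorem
\cite{O}.

In this paper we prove the theorem of \cite{BY} (Theorem \ref{thm:main} below)
directly. In rank 2 the argument is as follows. The left multiplications by
elements of $A$ commute with the right ones, and the two kinds agree modulo the
subspace $N$ that they generate from $1$. If $[A,A]\ne0$, then two of the right
multiplications are bijective and anticommute. As they commute modulo $N$, this
forces $N=\fa$. Two commuting algebras with a common cyclic vector are the left
and right regular representations of an associative algebra, so no associator
has to be computed. The Clifford case $[A,A]=0$ takes a few lines. In all we need
four identities, each an instance of the Jacobi identity, and no structure theory
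of Jordan systems.

Several ingredients come from earlier work. The use of the operator algebra
generated by $A$ and of the subspace $N$ is taken from \cite{MN}. Jordan versions
of our four identities, and of the agreement of left and right multiplications
modulo $N$, can be found there and in \cite[Sec.~2]{NT}. The argument with
supports in Lemma \ref{lem:cliff} is from \cite[Sec.~5]{BY}, and Lemma
\ref{lem:cyclic} is related to a remark at the end of that section on the group
generated by the support of $A$. Propositions \ref{prop:coord} and
\ref{prop:high} are known (see \cite{Se}, \cite{BZ}, \cite{ABG}, and \cite{BY}).
We include short proofs of both, so that no recognition theorem for root-graded
Lie algebras is assumed. Our contribution is the short route through Lemmas
\ref{lem:cyclic} and \ref{lem:assoc}.

\section{Preparation}

{\em All algebras are over a field $\F$ of characteristic zero, $G$ is an abelian
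group, and $r\ge2$.}
\medskip

Let $\Delta=\{\pm\ep_i\pm\ep_j,\ \pm2\ep_i\mid 1\le i\ne j\le r\}$ be the root
system of type $\rC_r$, and write $\langle\nu,\mu^\vee\rangle=2(\nu,\mu)/(\mu,\mu)$.
The support of a $G$-graded space $M$ is $\supp M=\{g\in G\mid M^g\neq0\}$.

\begin{defn}\label{def:lie}
A {\em Lie $G$-torus of type $\rC_r$} is a Lie algebra
$\scl=\bigoplus\scl_\mu^g$, the sum being over $\mu\in\Delta\cup\{0\}$ and
$g\in G$, with the following properties. Here $\scl_\mu=\bigoplus_g\scl_\mu^g$,
\ $\scl^g=\bigoplus_\mu\scl_\mu^g$, and $\scl_\mu=0$ for
$\mu\notin\Delta\cup\{0\}$.
\begin{itemize}
\item[(1)] $[\scl_\mu^g,\scl_\nu^h]\subseteq\scl_{\mu+\nu}^{g+h}$.
\item[(2)] $\scl_0=\sum_{\mu\in\Delta}[\scl_\mu,\scl_{-\mu}]$.
\item[(3a)] If $\mu\in\Delta$ and $0\ne x\in\scl_\mu^g$, then for some
$y\in\scl_{-\mu}^{-g}$ the element $[x,y]$ acts on every $\scl_\nu$ as the scalar
$\langle\nu,\mu^\vee\rangle$.
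\item[(3b)] For $\mu\in\Delta$, we have $\dim\scl_\mu^g\le1$ and
$\dim\scl_\mu^0=1$.
\item[(4)] $\supp\scl$ generates $G$.
\end{itemize}
\end{defn}

\begin{defn}\label{def:torus}
A unital $G$-graded associative, alternative, or Jordan algebra $\fa$ is a
{\em $G$-torus} if $\supp\fa$ generates $G$, every $\fa^g$ has dimension at most 1,
and every nonzero homogeneous element is invertible.

Let $A$ be a unital commutative associative algebra and $B$ an $A$-module with a
symmetric $A$-bilinear form $\zeta:B\times B\to A$. The product
$(a+b)(a'+b')=aa'+\zeta(b,b')+ab'+a'b$ makes $A\oplus B$ a {\em Jordan algebra of
Clifford type}, with standard involution $a+b\mapsto a-b$. A {\em Clifford
$G$-torus} is a Jordan $G$-torus of this form in which $A$ and $B$ are graded.
\end{defn}

\begin{subsec}{\rm\textbf{The modules $\g$ and $\fs$}}\end{subsec}

Let $V$ have basis $v_{\pm1},\dots,v_{\pm r}$ and skew form
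$(v_i,v_j)=\sgn(i)\delta_{i,-j}$. The adjoint of a matrix unit is
$E_{i,j}^*=\sgn(ij)E_{-j,-i}$. Put
$$\g=\{x\in\gl(V)\mid x^*=-x\},\qquad \fs=\{x\in\gl(V)\mid x^*=x,\ \tr x=0\}.$$
Then $\g=\fsp_{2r}(\F)$, and $\gl(V)=\g\oplus\fs\oplus\F\Id$ is an orthogonal sum
for the trace form. The summands are the irreducible $\g$-modules of highest
weights $2\ep_1$, $\ep_1+\ep_2$, and $0$. Setting $\ep_{-i}=-\ep_i$, the weight
of $E_{i,j}$ is $\ep_i-\ep_j$.

For $x,y\in\g\cup\fs$, let $x\circ y=xy+yx-\frac1r\tr(xy)\Id$, so that
\begin{equation}\label{eq:xy}
xy=\hf[x,y]+\hf\,x\circ y+\tfrac1{2r}\tr(xy)\Id.
\end{equation}
If $x$ and $y$ belong to the same module, then $[x,y]\in\g$ and $x\circ y\in\fs$.
If they belong to different ones, then $[x,y]\in\fs$, $x\circ y\in\g$, and
$\tr(xy)=0$. Moreover,
\begin{equation}\label{eq:ss}
\fs\circ\fs=0\quad\text{when } r=2.
\end{equation}
Indeed, in the basis $v_1,v_2,v_{-1},v_{-2}$ an element of $\fs$ has the form
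$\left(\begin{smallmatrix}P&\lambda J\\ \lambda'J&P^t\end{smallmatrix}\right)$
with $\tr P=0$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
and its square is the scalar $-\det P-\lambda\lambda'$.

\begin{lem}\label{lem:inv}
Let $U_1,U_2\in\{\g,\fs\}$. Every $\g$-equivariant bilinear map from
$U_1\times U_2$ to $\g$, $\fs$, or $\F\Id$ is a scalar multiple of the
corresponding component of \eqref{eq:xy}.
\end{lem}

\begin{proof}
For $\F\Id$ this is Schur's lemma. Let $U_3\in\{\g,\fs\}$. The first fundamental
theorem for the symplectic group \cite[Chap.~VI, \S1]{W} says that every invariant
multilinear form on $V$ is a linear combination of the forms obtained by pairing
off the arguments with $(\cdot,\cdot)$. Since $\gl(V)\cong V\ot V$, the invariant
trilinear forms on $\gl(V)$ are therefore spanned by products of traces in which
each of $x,y,z$ occurs once, with or without a star. On $U_1\times U_2\times U_3$
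each argument has trace zero and equals its adjoint up to sign, so only multiples
of $\tr(xyz)$ remain. The result follows because the trace form is nondegenerate
on $U_3$.
\end{proof}

\begin{subsec}{\rm\textbf{The Lie algebras $\fsp_{2r}(\fa)$}}\end{subsec}

Let $\fa$ be a unital algebra, not necessarily associative, with an involution
$\al\mapsto\bar\al$. Let $A$ and $B$ be its symmetric and skew parts, and write
$$\al\circ\be=\al\be+\be\al,\qquad[\al,\be]=\al\be-\be\al,\qquad T(\al)=\al+\bar\al.$$
We denote by $\fsp_{2r}(\fa)$ a Lie algebra $(\g\ot A)\oplus(\fs\ot B)\oplus D$
with multiplication
\begin{equation}\label{eq:br}
\begin{aligned}
{[x\ot\al,\,y\ot\be]}&=\hf[x,y]\ot(\al\circ\be)+\hf(x\circ y)\ot[\al,\be]
 +\tr(xy)D_{\al,\be},\\
{[d,\,x\ot\al]}&=x\ot d\al\qquad(d\in D).
\end{aligned}
\end{equation}
Here $x\ot\al$ and $y\ot\be$ lie in $\g\ot A$ or $\fs\ot B$. The summand $D$ is a
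Lie algebra of operators on $\fa$ preserving $A$ and $B$, and it is spanned by the
$D_{\al,\be}$ with $\al,\be$ both in $A$ or both in $B$.

There is at most one such Lie algebra. To see this, take nonzero $x,y,z$ of
weights $\ep_1-\ep_2$, $\ep_2-\ep_1$, $\ep_1+\ep_2$, with $x,y$ in the same
module, so that $\tr(xy)\ne0$. When the Jacobi identity for $x\ot\al$, $y\ot\be$,
$z\ot\ga$ is expanded by \eqref{eq:br}, the only term involving $D$ is
$\tr(xy)\,z\ot D_{\al,\be}\ga$. Thus the other terms of \eqref{eq:br} determine
$D_{\al,\be}$. In particular, our notation agrees with that of \cite{BY}, where
the $D_{\al,\be}$ are prescribed to be the inner derivations from \cite{ABG}. We
will not need their explicit form.

By \eqref{eq:ss}, the commutators $[b,b']$ for $b,b'\in B$ do not enter
\eqref{eq:br} when $r=2$. {\em They may be changed without changing
$\fsp_4(\fa)$.}

\section{The coordinate algebra of a Lie $G$-torus of type $\rC_r$}

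From now on, $\scl$ is a centerless Lie $G$-torus of type $\rC_r$.

\begin{prop}\label{prop:coord}
There is a unital $G$-graded algebra $\fa=A\oplus B$ with graded involution such
that $\scl=\fsp_{2r}(\fa)$ and
$\scl_\mu^g=(\g_\mu\ot A^g)\oplus(\fs_\mu\ot B^g)$ for $\mu\in\Delta$. The support
of $\fa$ generates $G$, and $\dim\fa^g\le1$ for all $g$. If $r=2$, we may take
$[B,B]=0$.
\end{prop}

\begin{proof}
For each simple root $\mu$, choose $0\ne x\in\scl_\mu^0$ and a partner $y$ as in
(3a). By (1) and (3a), these elements and their brackets $[x,y]$ satisfy Serre's
relations. By Serre's theorem \cite[Chap.~VIII, \S4]{B} they generate a copy of
$\g$ in $\scl^0$, and the $\scl_\mu$ are its weight spaces. The root vectors of
$\g$ act nilpotently, so each $\scl^g$ is a sum of finite-dimensional irreducible
$\g$-modules. The dominant weights in $\Delta\cup\{0\}$ are $2\ep_1$,
$\ep_1+\ep_2$, and $0$. Hence
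$$\scl=(\g\ot A)\oplus(\fs\ot B)\oplus D$$
for $G$-graded spaces $A,B,D$, where $D$ is the centralizer of $\g$, and
$\g=\g\ot1$ for some $1\in A^0$.

Since $\ad D$ commutes with $\ad\g$, the second rule in \eqref{eq:br} holds for an
action of $D$ on $A$ and $B$. By Lemma \ref{lem:inv}, the first rule holds for
suitable bilinear maps $\al\circ\be$, $[\al,\be]$, and $D_{\al,\be}$ on
$\fa=A\oplus B$. Where the coefficient of one of these maps vanishes identically,
as in \eqref{eq:ss}, we take that map to be zero. The maps are then unique and
graded. Anticommutativity of $\scl$ makes $\circ$ symmetric and $[\cdot,\cdot]$
skew, and the action of $\g\ot1$ gives $1\circ\be=2\be$ and $[1,\be]=0$. The
positions of $[x,y]$ and $x\circ y$ in $\g$ and $\fs$ show that
$$A\circ A,\ B\circ B,\ [A,B]\subseteq A,\qquad A\circ B,\ [A,A],\ [B,B]\subseteq B.$$
Thus $\al\be=\hf\al\circ\be+\hf[\al,\be]$ is a graded product with unit $1$, and
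$a+b\mapsto a-b$ is a graded involution.

By (2), the $D_{\al,\be}$ span $D$. Also by (2), an element of $D$ that
annihilates $\fa$ is central in $\scl$, hence zero. So $\scl=\fsp_{2r}(\fa)$.
Finally, $\fa^g\cong\scl^g_{\ep_1-\ep_2}$ has dimension at most 1, and $\supp\fa$
generates $G$ by (2) and (4).
\end{proof}

The bound $\dim\fa^g\le1$ shows that $\fa^0=\F1$ and that
\begin{equation}\label{eq:disj}
\supp A\cap\supp B=\emptyset.
\end{equation}
In what follows, $a,a'\in A$ and $\al,\be,\ga\in\fa$. The operators of left and
right multiplication by $a$ on $\fa$ are denoted $L_a$ and $R_a$.

\begin{subsec}{\rm\textbf{Four identities}}\end{subsec}

View $(\g\ot A)\oplus(\fs\ot B)$ as a space of matrices over $\fa$. When
$\tr(xy)=0$, the first rule in \eqref{eq:br} reads
$[x\ot\al,y\ot\be]=xy\ot\al\be-yx\ot\be\al$. So the bracket of two weight vectors
in this space is their matrix commutator, provided their weights do not add up to
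zero. For $|i|\ne|j|$, set
\begin{gather*}
X_{i,j}(\al)=E_{i,j}\ot\al-E_{i,j}^*\ot\bar\al=-\sgn(ij)X_{-j,-i}(\bar\al),\\
Y_i(a)=E_{i,-i}\ot a,\qquad H_i(a)=(E_{i,i}-E_{-i,-i})\ot a=-H_{-i}(a).
\end{gather*}
The maps $X_{i,j}:\fa\to\scl_{\ep_i-\ep_j}$ and $Y_i:A\to\scl_{2\ep_i}$ are graded
bijections. For distinct $|i|,|j|,|k|$, matrix multiplication gives
\begin{equation}\label{eq:rel}
\begin{aligned}
{[X_{i,j}(\al),X_{j,k}(\be)]}&=X_{i,k}(\al\be),&
{[X_{i,j}(\al),X_{j,-i}(\be)]}&=Y_i(T(\al\be)),\\
{[X_{i,j}(\al),Y_j(a)]}&=X_{i,-j}(\al a),&
{[Y_i(a),X_{-i,j}(\al)]}&=X_{i,j}(a\al),\\
{[H_i(a),X_{i,j}(\al)]}&=X_{i,j}(a\al),&
{[H_j(a),X_{i,j}(\al)]}&=-X_{i,j}(\al a),\\
{[H_i(a),Y_i(a')]}&=Y_i(a\circ a'),&
{[H_j(a),Y_i(a')]}&=0,
\end{aligned}
\end{equation}
as well as $[H_k(a),X_{i,j}(\al)]=0$.

\begin{lem}\label{lem:id}
The following identities hold in $\fa$:
\begin{align}
L_aR_{a'}&=R_{a'}L_a,\label{I1}\\
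R_{a\circ a'}&=R_aR_{a'}+R_{a'}R_a,\label{I2}\\
a\circ T(\al\be)&=T((a\al)\be)+T(\al(\be a)),\label{I3}\\
T((\al a)\be)&=T(\al(a\be)).\label{I4}
\end{align}
\end{lem}

\begin{proof}
Apply the derivations $\ad H_1(a)$ and $\ad H_2(a)$ to the relation
$[X_{1,2}(\al),Y_2(a')]=X_{1,-2}(\al a')$. The results are $(a\al)a'=a(\al a')$ and
$-(\al a)a'+\al(a\circ a')=(\al a')a$, which are \eqref{I1} and \eqref{I2}. The
same two derivations, applied to $[X_{1,2}(\al),X_{2,-1}(\be)]=Y_1(T(\al\be))$,
give \eqref{I3} and \eqref{I4}.
\end{proof}

\begin{lem}\label{lem:div}
\begin{itemize}
\item[{\rm(i)}] If $0\ne a\in A^g$, then $R_a$ is bijective and $A^{-g}\ne0$.
\item[{\rm(ii)}] If $0\ne\al\in\fa^g$, then $\al^2\in A$, and
$c\al^2=\al^2c=1$ for some $c\in A$.
\end{itemize}
\end{lem}

\begin{proof}
Let $0\ne x\in\scl_\mu^g$ with $\mu\in\Delta$. By (3a), $x$ belongs to an
$\mathfrak{sl}_2$-triple, for which $\bigoplus_k\scl_{\nu+k\mu}$ is a sum of
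finite-dimensional modules. Therefore
$$(\ad x)^n:\scl_\nu\longrightarrow\scl_{\nu+n\mu}\quad\text{is bijective if }
n=-\langle\nu,\mu^\vee\rangle>0.$$

(i) Take $x=Y_2(a)$ and $\nu=\ep_1-\ep_2$. Then $n=1$, and $R_a$ is bijective by
\eqref{eq:rel}. The partner of $x$ is a nonzero element of $Y_{-2}(A^{-g})$.

(ii) By \eqref{eq:disj}, $\bar\al=\pm\al$, so $\al^2\in A^{2g}$. Take
$x=X_{1,2}(\al)$ and $\nu=2\ep_2$. Then $n=2$, and
$$0\ne(\ad x)^2Y_2(1)=[X_{1,2}(\al),X_{2,-1}(\bar\al)]=\pm2Y_1(\al^2).$$
By (i), $A^{-2g}\al^2$ is a nonzero subspace of $\fa^0=\F1$. So $c\al^2=1$ for
some $c\in A$, and applying the involution gives $\al^2c=1$.
\end{proof}

\begin{prop}\label{prop:high}
If $r\ge3$, then $\fa$ is alternative and $A$ lies in its nucleus. If $r\ge4$,
then $\fa$ is associative.
\end{prop}

\begin{proof}
Applying $\ad H_k(a)$ for $k=1,2,3$ to $[X_{1,2}(\al),X_{2,3}(\be)]=X_{1,3}(\al\be)$
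gives $(a\al)\be=a(\al\be)$, \ $(\al a)\be=\al(a\be)$, and $(\al\be)a=\al(\be a)$.
So $A$ lies in the nucleus. Next put
\begin{gather*}
u=X_{1,2}(\al)=-X_{-2,-1}(\bar\al),\qquad v=X_{1,-2}(\al)=X_{2,-1}(\bar\al),\\
w=X_{-1,3}(\be).
\end{gather*}
By \eqref{eq:rel}, $[[u,v],w]=2X_{1,3}((\al\bar\al)\be)$, while $[u,[v,w]]$ and
$-[v,[u,w]]$ both equal $X_{1,3}(\al(\bar\al\be))$. Hence
$(\al\bar\al)\be=\al(\bar\al\be)$. Since $\al+\bar\al$ is in the nucleus, this says
$\al^2\be=\al(\al\be)$, and the involution gives the right alternative law.

If $r\ge4$, then $X_{1,2}(\al)$ commutes with $X_{3,4}(\ga)$. The Jacobi identity
for these two elements and $X_{2,3}(\be)$ is $(\al\be)\ga=\al(\be\ga)$.
\end{proof}

\section{The coordinate algebra of a Lie $G$-torus of type $\rC_2$}

Now let $r=2$, and let $\fa$ be as in Proposition \ref{prop:coord}, with
$[B,B]=0$. We distinguish two cases according to whether $[A,A]$ is zero.

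\begin{lem}\label{lem:cliff}
If $[A,A]=0$, then $\fa=A\oplus B$ is a Jordan algebra of Clifford type.
\end{lem}

\begin{proof}
Here $AA\subseteq A$, so $\supp A$ is a subgroup of $G$ by Lemma
\ref{lem:div}(i). If $g\in\supp A$ and $h\in\supp B$, then $g+h\notin\supp A$ by
\eqref{eq:disj}, and so $[A^g,B^h]\subseteq A^{g+h}=0$. Thus $\fa$ is commutative,
with $AB\subseteq B$ and $BB\subseteq A$.

Since $L_a=R_a$, identities \eqref{I1} and \eqref{I2} give $R_{aa'}=R_aR_{a'}$.
Hence $A$ is associative and $B$ is an $A$-module. For $b,b'\in B$, identities
\eqref{I3} and \eqref{I4} give
$$4a(bb')=a\circ T(bb')=2T((ab)b')=4(ab)b'.$$
So the symmetric form $\zeta(b,b')=bb'$ is $A$-bilinear.
\end{proof}

Let $\mathcal C$ and $\mathcal C'$ be the unital algebras of operators on $\fa$
generated by the $L_a$ and by the $R_a$, respectively, for $a\in A$. They commute
with each other by \eqref{I1}. The next lemma is the key step.

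\begin{lem}\label{lem:cyclic}
If $[A,A]\ne0$, then $\mathcal C1=\mathcal C'1=\fa$.
\end{lem}

\begin{proof}
From \eqref{I1} and $L_a1=R_a1$ we get
$L_{a_1}\cdots L_{a_n}1=R_{a_n}\cdots R_{a_1}1$. So $N:=\mathcal C1=\mathcal C'1$
is stable under both algebras. It contains $[A,A]\subseteq AA$ and
$[A,B]\subseteq A$, and hence $[A,\fa]$. Therefore $L_a$ and $R_a$ induce the same
operator on $\fa/N$. By \eqref{I1}, the operators $R_a$, $a\in A$, commute with one
another on $\fa/N$.

Choose $a\in A^g$ and $a'\in A^h$ with $[a,a']\ne0$. Then $B^{g+h}\ne0$, so
$a\circ a'\in A^{g+h}=0$ by \eqref{eq:disj}. By \eqref{I2}, $R_a$ and $R_{a'}$
anticommute. On $\fa/N$ they both commute and anticommute, so
$R_aR_{a'}\fa\subseteq N$. But $R_aR_{a'}$ is surjective by Lemma
\ref{lem:div}(i). Thus $N=\fa$.
\end{proof}

\begin{lem}\label{lem:assoc}
If $[A,A]\ne0$, then there is a graded associative product $*$ on $\fa$, with the
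same unit and the same involution, such that
$$a*\al=a\al,\qquad\al*a=\al a,\qquad b*b'+b'*b=b\circ b'$$
for all $a\in A$, $\al\in\fa$, and $b,b'\in B$. Consequently
$\scl=\fsp_4(\fa,*)$.
\end{lem}

\begin{proof}
The map $\mathcal C\to\fa$, $\varphi\mapsto\varphi1$, is surjective by Lemma
\ref{lem:cyclic}. It is also injective, because $\varphi1=0$ implies
$\varphi\fa=\varphi\,\mathcal C'1=\mathcal C'\varphi1=0$. Use it to transfer the
product of $\mathcal C$ to $\fa$. Thus $\al*\be=\varphi_\al\be$, where
$\varphi_\al\in\mathcal C$ is defined by $\varphi_\al1=\al$. This product is
associative with unit $1$. As $\varphi_a=L_a$, we have $a*\al=a\al$, and
$$\al*a=\varphi_\al R_a1=R_a\varphi_\al1=\al a.$$

The space $\fa$ is spanned by the monomials $\al=a_1*\cdots*a_n$ in homogeneous
elements of $A$. For these $\varphi_\al=L_{a_1}\cdots L_{a_n}$, so $*$ is graded.
Repeated use of $\overline{a*\be}=\bar\be*a$ gives
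$\overline{\al*\be}=\bar\be*a_n*\cdots*a_1$. The case $\be=1$ identifies
$a_n*\cdots*a_1$ with $\bar\al$, and so $\al\mapsto\bar\al$ is an involution for
$*$.

Finally, \eqref{I4} lets us move the factors $a_n,\dots,a_1$ across one at a time:
$$T(\al\be)=T\big((a_1*\cdots*a_{n-1})(a_n*\be)\big)=\dots=T(\al*\be).$$
By linearity this holds for all $\al,\be\in\fa$. For $b,b'\in B$ it says that
$b\circ b'=b*b'+b'*b$. So the two products differ only in the commutators of
elements of $B$, and these do not enter \eqref{eq:br} when $r=2$.
\end{proof}

We can now prove the classification theorem of \cite{BY}.

\begin{thm}\label{thm:main}
Let $\scl$ be a centerless Lie $G$-torus of type $\rC_r$. Then
$\scl\cong\fsp_{2r}(\fa)$, by an isomorphism preserving both gradings, where
\begin{itemize}
\item for $r\ge4$, \ $\fa$ is an associative $G$-torus with graded involution;
\item for $r=3$, \ $\fa$ is an alternative $G$-torus with graded involution, and
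its symmetric elements lie in its nucleus;
\item for $r=2$, \ $\fa$ is either an associative $G$-torus with graded involution
or a Clifford $G$-torus.
\end{itemize}
\end{thm}

\begin{proof}
Take $\fa$ from Proposition \ref{prop:coord}. If $r=2$ and $[A,A]\ne0$, replace its
product by $*$. By Proposition \ref{prop:high} and Lemmas \ref{lem:cliff} and
\ref{lem:assoc}, we have $\scl=\fsp_{2r}(\fa)$, and $\fa$ is associative,
alternative with $A$ in the nucleus, or of Clifford type, as required. We know
that $\supp\fa$ generates $G$ and that $\dim\fa^g\le1$.

It remains to invert a nonzero homogeneous element $\al$. Passing to $*$ changes
neither squares nor products with elements of $A$, so Lemma \ref{lem:div}(ii)
applies in every case and gives $c\in A$ with $c\al^2=\al^2c=1$. In an alternative
algebra, an element with an invertible square is invertible. In the Clifford case,
$\al(c\al)=1$ and $\al^2(c\al)=\al$, so $c\al$ is the Jordan inverse of $\al$.
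Hence $\fa$ is a $G$-torus.
\end{proof}

For $G=\mathbb Z^n$, the associative $G$-tori are the quantum tori. Every other
alternative $\mathbb Z^n$-torus is an octonion torus \cite{BGKN,Y1}, obtained from
$\F[t_1^{\pm1},\dots,t_n^{\pm1}]$ by three Cayley--Dickson doublings with
homogeneous generators satisfying $x_i^2=t_i$. Suppose that a graded involution of
an octonion torus has its symmetric elements in the nucleus. Then the homogeneous
elements $x_1,x_2,x_3$, and $t_ix_1$, which are not in the nucleus, must be skew.
So the $t_i$ are fixed, and the involution is the standard one. As in \cite{BY},
we recover the result of Allison and Gao \cite[Thm.~4.87]{AG}.

\begin{cor}
A centerless Lie $\mathbb Z^n$-torus of type $\rC_r$ is isomorphic to
$\fsp_{2r}(\fa)$, where $\fa$ is a quantum torus with graded involution, or $r=3$
and $\fa$ is an octonion torus with its standard involution, or $r=2$ and $\fa$ is
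a Clifford torus.
\end{cor}

\end{document}
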